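\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lam}{\vert\boldsymbol{\lambda}\vert}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title[A short proof for a switched server system]{A short proof that a switched server system is semiconjugate to a minimal interval exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A switched server system describes a server that drains several tanks in turn. For almost all parameters of the three-tank model, the orbits converge to limit cycles. Fernandes and Pires found parameters for which, instead, every orbit accumulates on a Cantor set and the Poincar\'e map is semiconjugate to a minimal, uniquely ergodic interval exchange with flips. We give a short self-contained proof of their theorem, for the same parameters and the same exchange. It rests on two observations. On the circle, the exchange is self-similar under a contraction that reverses orientation, with return times $5,3,1,5$. The semiconjugacy is the quantile function of an atomic measure whose weights form the fixed vector of a stochastic matrix.
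\end{abstract}

\maketitle

\section{Introduction}

The \textit{switched server system} of Chase, Serrano and Ramadge \cite{CSR} models a machine that shares its time among several queues. Fernandes and Pires \cite{FP} exhibited such a system with a Cantor attractor and computed how often each queue is served. The purpose of this article is to give a simpler proof of their theorem.

There are three tanks, each filled at rate $\frac13$. A server drains one of them at rate $1$ until it is empty. Having emptied the tank $i$, it moves to the tank $j\ne i$ that maximizes $d_{ij}v_j$, where $v_j$ is the current volume in the tank $j$ and the $d_{ij}>0$ are parameters. As in the formulas of \cite{FP}, a tie goes to $j\equiv i+2\pmod 3$. The total volume is constant and is taken to be $1$, so the state $\mathbf v=(v_1,v_2,v_3)$ moves in the triangle $\Delta$ whose vertices are the standard basis vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$. It lies on $\partial\Delta$ at the \textit{switching times} $t_1<t_2<\cdots$, and the \textit{Poincar\'e map} $F:\partial\Delta\to\partial\Delta$ takes $\mathbf v(t_k)$ to $\mathbf v(t_{k+1})$. Writing $l(t_k)$ for the tank selected at the time $t_k$, we put
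$$\freq(i)=\lim_{n\to\infty}\frac1n\#\{1\le k\le n: l(t_k)=i\}.$$

The parameters matter only through the ratios
\begin{equation}\label{dij}
d_1=\frac{d_{13}}{d_{12}},\qquad d_2=\frac{d_{21}}{d_{23}},\qquad d_3=\frac{d_{32}}{d_{31}}.
\end{equation}
For almost every $(d_1,d_2,d_3)$, finitely many limit cycles attract all the orbits (see \cite{CSR,NPR}); explicit parameters with a finite attractor are given in \cite{ABP}. Nonperiodic trajectories in a related polling model appear in \cite{MMPV}.

Following \cite{FP}, we first pass to an interval map. Given $0<z_1<z_2<z_3<1$, let $J_1=[0,z_1)$, $J_2=[z_1,z_2)$, $J_3=[z_2,z_3)$, $J_4=[z_3,1]$, and define $f:[0,1]\to[0,1]$ by
\begin{equation}\label{f}
f(z)=\frac{\kappa_i-z}{2}\quad\text{for } z\in J_i,\qquad\text{where } (\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(1,2,1,2).
\end{equation}
Let $\varphi:[0,1]\to\partial\Delta$ run through $\mathbf e_2,\mathbf e_3,\mathbf e_1,\mathbf e_2$ at constant speed.

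\begin{lemma}\label{poincare}
Let $d_1,d_2,d_3>0$ be as in \eqref{dij} and let
\begin{equation}\label{zd}
z_i=\frac{i-1}{3}+\frac{1}{3(1+d_i)}\qquad(i=1,2,3).
\end{equation}
Then $F\circ\varphi=\varphi\circ f$. At the state $\varphi(z)$, the server selects the tank $2$, $3$, $1$, $2$ according as $z$ lies in $J_1$, $J_2$, $J_3$, $J_4$.
\end{lemma}

The theorem of Fernandes and Pires gives an affirmative answer to the following question.

\medskip
\noindent\textbf{(Q)} Can one choose $z_1<\frac13<z_2<\frac23<z_3$ so that $f$ is semiconjugate to a minimal and uniquely ergodic interval exchange transformation (IET)?
\medskip

Such an IET must have flips, and almost every IET with flips has a periodic point \cite{N}. The example $T$ of \cite{FP} comes from Rauzy induction, like the earlier examples in \cite{GLMPZ}. The proof in \cite{FP}, which is the only previous proof known to us, takes two successive return maps of $T$. Their return times are $1,2,2,1$ and $7,9,15,13$, and the orbits are located with tables of decimals. This yields transitivity, from which minimality is deduced by the decomposition theorem for IETs. A contraction is then built by inserting intervals along orbits, shown to be piecewise affine, and matched with $f$.

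Here we close the domain of $T$ into a circle and use a single return map, to an arc centered at a discontinuity. It is a mirror image of $T$ itself, as four lines of exact identities show (Lemma \ref{self}). From these we deduce that every orbit is equidistributed, which gives minimality, unique ergodicity and the frequencies together. We then write down the semiconjugacy and check it on the given map $f$ by adding up masses (Proposition \ref{semi}). The only outside result needed, beyond basic measure theory, is the Perron--Frobenius theorem. No numerical approximation enters the argument, not even to show that the parameters exist and are positive.

Several ideas are borrowed. Inducing a circle exchange on an arc goes back to Arnoux and Yoccoz \cite{AY} and to Arnoux and Rauzy \cite{AR}. Exchanges of three flipped arcs were related to their maps by Hubert and Paris-Romaskevich \cite{HPR} and renormalized by Paris-Romaskevich \cite{PR}. That theory suggested our self-similarity, which acts on lengths as two steps of the Arnoux--Rauzy algorithm. Counting the floors of towers with the Perron--Frobenius theorem is classical (see \cite{Q}). The weights $2^{-k}$ along orbits are those of \cite{P,FP}. Gathering them into a measure follows the gap measures of rotation sets \cite{Z} and the treatment of Denjoy examples by Hric and J\"ager \cite{HJ}. We also mention the recent preprint \cite{LS}, according to which every transitive $4$-IET with flips is uniquely ergodic. No result of these works is assumed below.

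\section{Statement of the results}

The data are those of \cite[Section 2]{FP}. Let
$$P=\begin{pmatrix}3&3&5&4\\1&2&3&3\\1&1&2&1\\2&3&5&5\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0&0&0\\0&1&1&0\\0&0&1&1\\0&1&0&0\end{pmatrix}.$$
Write $\boldsymbol\nu$ for the positive eigenvector of $P$ whose entries add up to $1$, and set $\boldsymbol\lambda=Q\boldsymbol\nu$, $x_i=\lambda_1+\dots+\lambda_i$ and $\lam=x_4$. Split $I=[0,\lam]$ into $I_1=[0,x_1)$, $I_2=[x_1,x_2)$, $I_3=[x_2,x_3)$, $I_4=[x_3,x_4]$. The \textit{isometric model} is the map $T:I\to I$ given by
\begin{equation}\label{T}
T(x)=\beta_i-x\quad\text{for }x\in I_i,
\end{equation}
where $\beta_1=\lambda_1+\lambda_3$, $\beta_2=\lambda_1+\lam$, $\beta_3=\lambda_1+\lambda_2+\lambda_3$ and $\beta_4=\lambda_1+\lambda_3+\lam$.

\begin{theorem}[{\cite[Theorem 2.1]{FP}}]\label{thmT}
The map $T$ is minimal and uniquely ergodic: all its forward orbits are dense, and its only invariant Borel probability measure is the normalized Lebesgue measure.
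\end{theorem}

Set $p_1=0$, $p_2=T(x_2)$, $p_3=T(x_3)$, $p_4=\lam$, and
$$c_{ij}=\sum_{k\ge0:\ T^k(p_j)\in I_i}2^{-k}\quad(1\le i,j\le4),\qquad M=(c_{ij}-c_{i4})_{1\le i,j\le3}.$$
The parameters will be obtained from the linear system
\begin{equation}\label{system}
\begin{pmatrix}u_1\\u_2\\u_3\end{pmatrix}
=\frac12M\begin{pmatrix}1-u_1-u_2-u_3\\u_2\\u_3\end{pmatrix}
+\frac12\begin{pmatrix}c_{14}\\c_{24}\\c_{34}\end{pmatrix}.
\end{equation}
As in \cite{FP}, we identify $F$ with the map $f$ of Lemma \ref{poincare}. We call it \textit{topologically semiconjugate} to $T$ if $h\circ f=T\circ h$ for some continuous nondecreasing surjection $h:[0,1]\to I$.

\begin{theorem}[{\cite[Theorem 2.2]{FP}}]\label{main}
The system \eqref{system} has a unique solution, and $u_1,u_2,u_3$ and $u_4=1-u_1-u_2-u_3$ are positive. With $z_i=u_1+\dots+u_i$, the numbers
$$d_1=\frac1{3z_1}-1\cong0.213841,\quad d_2=\frac{2-3z_2}{3z_2-1}\cong4.036935,\quad d_3=\frac{3-3z_3}{3z_3-2}\cong1.428826$$
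are positive. Every switched server system with these ratios \eqref{dij} has the following properties:
\begin{itemize}
\item[$(a)$] it has no periodic orbit;
\item[$(b)$] $F$ is topologically semiconjugate to $T$;
\item[$(c)$] the limit set $\omega_F(\mathbf v)$ is a Cantor set, the same for all $\mathbf v\in\partial\Delta$;
\item[$(d)$] along every trajectory,
$$\freq(1)=\frac{\lambda_3}{\lam},\qquad \freq(2)=\frac{\lambda_1+\lambda_4}{\lam},\qquad \freq(3)=\frac{\lambda_2}{\lam},$$
and these numbers are $0.3444\ldots$, $0.4182\ldots$ and $0.2372\ldots$, respectively.
\end{itemize}
\end{theorem}

The decimals are checked in the Appendix and are not used elsewhere.

We use the Perron--Frobenius theorem in the following form (see \cite[Chapter 1]{S}). \textit{If a nonnegative square matrix $H$ has a power with positive entries, then it has a positive eigenvector, unique up to scale. The corresponding eigenvalue $\rho>0$ is simple and is the spectral radius, and each column of $\rho^{-n}H^n$ converges to a positive multiple of that eigenvector.}

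\section{The Poincar\'e map and the proof of Lemma \ref{poincare}}

\begin{proof}[Proof of Lemma \ref{poincare}]
Read the tank numbers modulo $3$ and extend $\varphi$ with period $1$. For $i=1,2,3$, the side $v_i=0$ consists of the points
$$\varphi(z)=(1-t)\mathbf e_{i+1}+t\,\mathbf e_{i+2},\qquad z=\frac{i-1+t}{3},\quad 0\le t\le1.$$
Since $d_i=d_{i,i+2}/d_{i,i+1}$, the server selects the tank $i+1$ if $d_it<1-t$, that is, if $z\in J_i$. Otherwise $z\in J_{i+1}$ and it selects the tank $i+2$. Emptying a tank $j$ takes the time $\frac32v_j$ and adds $\frac12v_j$ to each of the other two. Hence $F(\varphi(z))$ equals, in the two respective cases,
$$\frac{1+t}2\,\mathbf e_{i+2}+\frac{1-t}2\,\mathbf e_i=\varphi\Big(\frac{i-z}2\Big),\qquad
\frac t2\,\mathbf e_i+\Big(1-\frac t2\Big)\mathbf e_{i+1}=\varphi\Big(\frac{i+1-z}2\Big).$$
Thus $F(\varphi(z))=\varphi\big(\frac{k-z}2\big)$ for $z\in J_k$. This is $\varphi(f(z))$ because $\kappa_k\equiv k\pmod2$.
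\end{proof}

\section{A mirror self-similarity and the proof of Theorem \ref{thmT}}

\subsection{The isometric model on the circle}

Consider
$$N=\begin{pmatrix}2&1&2\\1&1&1\\1&0&0\end{pmatrix},\qquad N^2=\begin{pmatrix}7&3&5\\4&2&3\\2&1&2\end{pmatrix}.$$
Let $(a,b,c)$ be the positive eigenvector of $N$ with $2a+b+c=1$, and let $1/\theta$ be its eigenvalue. The entries of $P(a,b,c,a)^{\mathsf t}$ are the first, second, third and first entries of $N^2(a,b,c)^{\mathsf t}$. Therefore
$$\boldsymbol\nu=(a,b,c,a),\qquad\boldsymbol\lambda=(a,\,b+c,\,a+c,\,b).$$
Put $s=a+b+c$ and $e=a-b-c$, so that $\lam=2s$. The eigenvector equations amount to
\begin{equation}\label{theta}
\theta a=c,\qquad\theta s=b,\qquad\theta c=e.
\end{equation}
In particular, $0<\theta<1$ and $0<e<c<b$.

By \eqref{T}, we have
\begin{equation}\label{images}
T(I_3)=(p_1,p_2],\quad T(I_1)=(p_2,\beta_1],\quad T(I_4)=[\beta_1,p_3],\quad T(I_2)=(p_3,p_4],
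\end{equation}
and $T(0)=T(2s)=\beta_1$. So $T$ induces a bijection of the circle $Y=\mathbb R/2s\mathbb Z$, which we also call $T$. On $Y$ we use the coordinate $y\in[-s,s]$ with $y\equiv x-a\pmod{2s}$. The points $x_1,x_2,x_3$ become
$$y_1=0,\qquad y_2=b+c=s-a,\qquad y_3=-a-b=c-s,$$
and $T$ is a reflection near every other point of $Y$. We cut $(-s,s)$ at these three points into open intervals $A,B,C,D$, which will also serve as letters. On them, \eqref{T} reads as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
X&T(y)\text{ for }y\in X&T(X)\\\hline
A=(-s,-a-b)&-2a-b-y&(-a,c-a)\\
B=(-a-b,0)&c-y&(c,s)\\
C=(0,b+c)&-a-y&(-s,-a)\\
D=(b+c,s)&b+2c-y&(c-a,c)\\\hline
\end{array}$$

\subsection{Self-similarity}

Let $L:(-s,s)\to(-b,b)$ be the map $L(y)=-\theta y$, and let $\sigma$ be the substitution
$$\sigma(A)=CBDBD,\qquad\sigma(B)=CBD,\qquad\sigma(C)=B,\qquad\sigma(D)=BCABD,$$
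extended to words by concatenation. A point $y$ \textit{follows} the word $w=X_0\ldots X_{r-1}$ if $T^k(y)\in X_k$ for $0\le k<r$. We write $\Vert w\Vert=r$ and $T^w=T^r$. A family of open intervals \textit{tiles} a set if its members are pairwise disjoint and their union is that set up to finitely many points.

\begin{lemma}\label{self}
If $y$ follows a nonempty word $w$, then $L(y)$ follows $\sigma(w)$ and
$$T^{\sigma(w)}L(y)=LT^w(y).$$
Moreover, the intervals $T^kL(X)$, with $X$ a letter and $0\le k<\Vert\sigma(X)\Vert$, tile $Y$.
\end{lemma}

\begin{proof}
Since $0<e<c<b$, we have
\begin{equation}\label{list}
\begin{gathered}
-s<-a-b<e-a-b<-a<c-a<-b<c-b<0,\\
0<b-e<b<b+c<a<a+c<s-e<s.
\end{gathered}
\end{equation}
Write $U\go{X}V$ when $U\subset X$ and $T(U)=V$. The table gives
{\small
\begin{align*}
L(A)&=(b-e,b)\go{C}(-a-b,e-a-b)\go{B}(s-e,s)\go{D}(c-a,-b)\go{B}(b+c,a)\go{D}(c-e,c),\\
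L(B)&=(0,b-e)\go{C}(e-a-b,-a)\go{B}(a+c,s-e)\go{D}(-b,-e),\\
L(C)&=(c-b,0)\go{B}(c,b),\\
L(D)&=(-b,c-b)\go{B}(b,b+c)\go{C}(-s,-a-b)\go{A}(-a,c-a)\go{B}(a,a+c)\go{D}(-e,c-e).
\end{align*}}%
By \eqref{theta}, the row that starts at $L(X)$ ends at $L(T(X))$. Each row has an odd number of arrows. So on $X$ the affine maps $T^{\sigma(X)}L$ and $LT$ have the same slope $\theta$ and the same image, and they coincide. This proves the first claim for letters, and it follows for words by concatenation. Finally, the fourteen intervals from which an arrow starts are the fourteen gaps in \eqref{list}.
\end{proof}

\subsection{Towers}

Applying Lemma \ref{self} $n$ times, we see that the points of $L^n(X)$ follow $\sigma^n(X)$ and then arrive in $L^n(T(X))$. The sets
$$T^kL^n(X),\qquad 0\le k<\Vert\sigma^n(X)\Vert,$$
are therefore open intervals of length $\theta^n\vert X\vert$, each contained in a letter. We call them the \textit{floors} of the \textit{tower} $\mathcal T_n(X)$, and we call $n$ their \textit{order}. The map $T$ sends each top floor into $L^n\big((-s,s)\big)$, which is tiled by the four bottom floors.

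Let $S$ be the matrix whose entry $S_{XX'}$ counts the letters $X$ in $\sigma(X')$. Every word $\sigma(X')$ contains $B$, the word $\sigma(B)$ contains $D$, and $\sigma(D)$ contains all the letters. Hence $S^3$ is positive. In particular, the heights $\Vert\sigma^n(X)\Vert$ tend to infinity.

\begin{lemma}\label{towers}
Let $m,n\ge0$. The floors of order $n$ tile $Y$. Every floor of $\mathcal T_{m+n}(X')$ lies in a floor of order $m$, and each floor of $\mathcal T_m(X)$ contains exactly $(S^n)_{XX'}$ of them.
\end{lemma}

\begin{proof}
Apply Lemma \ref{self} $m$ times to the prefixes of $\sigma^n(X')$. It shows that the floors of $\mathcal T_{m+n}(X')$ are the intervals
$$T^kL^m(E)\subset T^kL^m(X),\qquad 0\le k<\Vert\sigma^m(X)\Vert,$$
where $E$ runs over the floors of $\mathcal T_n(X')$ and $X$ is the letter containing $E$.

Take $m=1$. If the floors of order $n$ tile each letter $X$, then those of order $n+1$ tile each interval $T^kL(X)$, so they tile $Y$ by Lemma \ref{self}. The first claim follows by induction. The count holds because $(S^n)_{XX'}$ floors of $\mathcal T_n(X')$ lie in $X$.
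\end{proof}

\begin{lemma}\label{aperiodic}
On the circle, $T^k(y_j)\ne y_i$ for all $k\ge1$ and all $i,j$, and $T$ has no periodic point.
\end{lemma}

\begin{proof}
Call $w$ a \textit{past} of $y$ if $y=T^w(y')$ for some $y'$ that follows $w$. In that case $\sigma(w)$ is a past of $L(y)$, by Lemma \ref{self}. The table shows that $D,B,C$ are pasts of $y_1,y_2,y_3$, respectively, and that
$$L(y_1)=y_1,\qquad L(y_3)=b-e\go{C}e-a-b\go{B}s-e\go{D}-b\go{B}y_2,\qquad L(y_2)=c-b\go{B}b\go{C}y_3.$$
So the rule
\begin{equation}\label{pasts}
(w_1,w_2,w_3)\longmapsto\big(\sigma(w_1),\ \sigma(w_3)\,CBDB,\ \sigma(w_2)\,BC\big)
\end{equation}
produces arbitrarily long pasts of $y_1,y_2,y_3$. As $T$ is a bijection, all the points $T^{-k}(y_i)$, $k\ge1$, lie in $A\cup B\cup C\cup D$. This proves the first claim.

An orbit of period $k$ would therefore avoid $y_1,y_2,y_3$, and $T^{2k}$ would be the identity on an interval. Choose $n$ so that all the towers of order $n$ have more than $2k$ floors. Then $T^{2k}$ fixes no point of a bottom floor and hence, $T$ being injective, no point of any floor of order $n$. This is a contradiction, since these floors tile $Y$.
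\end{proof}

\begin{proposition}\label{equi}
For every $x\in I$ and every interval $U\subset I$,
$$\lim_{n\to\infty}\frac1n\#\{0\le k<n:T^k(x)\in U\}=\frac{\vert U\vert}{\lam}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{aperiodic}, an orbit meets any finite set only finitely many times. So we may work on $Y$, and for any given order the orbit is, from some time on, a succession of complete passages through towers of that order.

Lemma \ref{towers} gives $\vert X\vert=\theta\sum_{X'}S_{XX'}\vert X'\vert$, so the lengths of the letters form the positive eigenvector of $S$. Fix $m$. A passage through $\mathcal T_{m+n}(X')$ visits each floor of $\mathcal T_m(X)$ exactly $(S^n)_{XX'}$ times. By the Perron--Frobenius theorem, as $n\to\infty$ these numbers become proportional to $\vert X\vert$, hence to the lengths of the floors. Since the floors of order $m$ tile $Y$, the fraction of the passage spent in any one of them, $E$, tends to $\vert E\vert/2s$, whatever the letter $X'$. Thus the orbit visits $E$ with frequency $\vert E\vert/2s$.

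Finally, approximate $U$ from inside and from outside, up to finite sets, by unions of floors of order $m$. Their lengths are at most $2s\theta^m$, so letting $m\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
Every orbit is dense by Proposition \ref{equi}. The Lebesgue measure is invariant by \eqref{images}. Integrating Proposition \ref{equi} against any invariant probability measure, we find by dominated convergence that it gives each interval $U$ the mass $\vert U\vert/\lam$.
\end{proof}

\section{An atomic measure and the proof of Theorem \ref{main}}

We return to the interval $I$ and to the coordinate $x$.

\begin{lemma}\label{weights}
The system \eqref{system} has a unique solution. With $u_4=1-u_1-u_2-u_3$, all the $u_i$ are positive and
\begin{equation}\label{fixed}
u_i=\tfrac12\big(c_{i1}u_4+c_{i2}u_2+c_{i3}u_3+c_{i4}u_1\big)\qquad(i=1,2,3,4).
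\end{equation}
\end{lemma}

\begin{proof}
The rows of \eqref{system} are the equations \eqref{fixed} with $i\le3$. They imply the fourth one, because $\sum_ic_{ij}=2$ for each $j$. So we are looking for the fixed vectors, with entries adding up to $1$, of a $4\times4$ matrix whose columns add up to $1$. This matrix is positive by Theorem \ref{thmT}. Its positive eigenvector has eigenvalue $1$, as one sees by adding the entries, and this eigenvalue is simple by the Perron--Frobenius theorem.
\end{proof}

From now on, $z_i=u_1+\dots+u_i$ for $1\le i\le4$, and $f$ is the map \eqref{f}. Define probability measures on $I$ by
$$\gamma=u_4\delta_{p_1}+u_2\delta_{p_2}+u_3\delta_{p_3}+u_1\delta_{p_4},\qquad\mu=\sum_{k\ge0}2^{-k-1}\,T^k_*\gamma,$$
where $\delta_p$ is the unit mass at $p$ and $T_*$ is the push-forward. Then $2\mu=\gamma+T_*\mu$, and \eqref{fixed} says that $\mu(I_i)=u_i$. For $x\in I$, let
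$$G_x=\big[\,\mu[0,x),\ \mu[0,x]\,\big].$$
These sets cover $[0,1]$: a number $z$ lies in $G_x$ for the least $x$ with $\mu[0,x]\ge z$. By minimality, $\mu$ charges every open interval, so $G_x$ lies strictly to the left of $G_{x'}$ when $x<x'$. We may therefore define the quantile function $h:[0,1]\to I$ by $h=x$ on $G_x$. It is nondecreasing and surjective, hence continuous. Since $\min G_{x_i}=z_i$ for $i\le3$, we have $h^{-1}(I_i)=J_i$ for all $i$.

\begin{proposition}\label{semi}
We have $h\circ f=T\circ h$ at every point of $[0,1]$.
\end{proposition}

\begin{proof}
Let $\mu_i=T_*(\mu\vert_{I_i})$. The measure $2\mu=\gamma+T_*\mu$ is the sum of eight terms, which by \eqref{images} lie in $I$ in the following order.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|cccccccc|}\hline
\text{term}&u_4\delta_{p_1}&\mu_3&u_2\delta_{p_2}&\mu_1&\mu_4&u_3\delta_{p_3}&\mu_2&u_1\delta_{p_4}\\\hline
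\text{mass}&u_4&u_3&u_2&u_1&u_4&u_3&u_2&u_1\\\hline
\end{array}$$
For each $i$, the terms before $\mu_i$ have total mass $\kappa_i-z_i$. Let $x\in I_i$. Those terms are carried by $[0,T(x)]$, and the terms after $\mu_i$ are carried by $[T(x),\lam]$. As $T$ is decreasing on $I_i$,
\begin{align*}
2\mu[0,T(x))&\le\kappa_i-z_i+\mu\{x'\in I_i:x'>x\}=\kappa_i-\mu[0,x],\\
2\mu[0,T(x)]&\ge\kappa_i-z_i+\mu\{x'\in I_i:x'\ge x\}=\kappa_i-\mu[0,x).
\end{align*}
Since $f(z)=(\kappa_i-z)/2$ on $G_x\subset J_i$, these inequalities say that $f(G_x)\subset G_{T(x)}$.
\end{proof}

\begin{lemma}\label{position}
We have $0<z_1<\frac13<z_2<\frac23<z_3<1$.
\end{lemma}

\begin{proof}
By Proposition \ref{semi} and continuity, $h\big((\kappa_i-z)/2\big)=\beta_i-h(z)$ on $\overline{J_i}$. If $\kappa_i/3$ belonged to $\overline{J_i}$, we would get $\beta_i/2=h(\kappa_i/3)\in\overline{I_i}$. This is impossible, because
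$$\frac{\beta_1}2=x_1+\frac c2,\qquad\frac{\beta_2}2=x_2+\frac a2,\qquad\frac{\beta_3}2=x_2-\frac b2,\qquad\frac{\beta_4}2=x_3-\frac c2.$$
Hence $\frac13\in(z_1,z_2)\cup(z_3,1]$ and $\frac23\in[0,z_1)\cup(z_2,z_3)$. As $\frac13<\frac23$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about the $u_i$ are Lemma \ref{weights}. By Lemma \ref{position}, the $d_i$ are well defined and positive. They satisfy \eqref{zd}, so Lemma \ref{poincare} applies to $f$, and (b) is Proposition \ref{semi}.

The map $h$ takes endpoints to endpoints, so it induces a map $\partial\Delta\to Y$ that sends $F$-orbits to $T$-orbits. A periodic orbit of the system would give one for $F$, and hence one for $T$. Thus Lemma \ref{aperiodic} proves (a).

For (c), let $K$ be the set of points of $[0,1]$ that have no neighborhood on which $h$ is constant. It is compact. It is nonempty and has no isolated point, because $h$ is continuous and nonconstant. It misses the interiors of the $G_x$, whose lengths $\mu\{x\}$ add up to $1$, so it has Lebesgue measure zero. Hence $K$ is a Cantor set. Since $p_1$ and $p_4$ are atoms of $\mu$, we have $K\subset(0,1)$, and $\varphi(K)$ is a Cantor set too.

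Let $z\in[0,1]$ and let $V$ be a relatively open interval of $[0,1]$. The points $h(f^k(z))=T^k(h(z))$ are distinct and dense in $I$. If $h$ is constant on $V$, the orbit of $z$ therefore visits $V$ at most once. Otherwise, by monotonicity, $V$ contains the preimage under $h$ of a nonempty open interval, and the orbit visits $V$ infinitely often. Thus $\omega_f(z)=K$ and $\omega_F(\varphi(z))=\varphi(K)$.

For (d), write $\mathbf v(t_1)=\varphi(z)$. By Lemma \ref{poincare} and the equalities $h^{-1}(I_i)=J_i$, the tank $l(t_k)$ is $1$, $2$ or $3$ according as $T^{k-1}(h(z))$ lies in $I_3$, $I_1\cup I_4$ or $I_2$. Proposition \ref{equi} now gives the frequencies.
\end{proof}

\section*{Appendix}

It remains to check the decimals in Theorem \ref{main}.

\subsection*{The frequencies}
The number $1/\theta$ is the largest root of the characteristic polynomial $t^3-3t^2-t+1$ of $N$, so $\theta=0.311107\ldots$. By \eqref{theta}, $b=\theta s$ and $a=(2-\theta)b$. Therefore
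$$\freq(1)=\frac{s-b}{2s}=\frac{1-\theta}2=0.34444\ldots,\qquad\freq(3)=\frac{s-a}{2s}=\frac{(1-\theta)^2}2=0.23728\ldots,$$
and $\freq(2)=0.4182\ldots$.

\subsection*{The parameters}
The branches of $f$ invert multiplication by $-2$ modulo $1$, a fact also exploited in \cite{ABP}. This gives a series for $z_i$. On the circle, each $p_j$ is the image of one of $y_1,y_2,y_3$. By Lemma \ref{aperiodic}, the points $x_1,x_2,x_3$ are therefore not atoms of $\mu$, and $G_{x_i}=\{z_i\}$ for $i\le3$. So $f^n$ maps $G_{T^{-n}(x_i)}$ to $z_i$ for every $n$. Iterating the identity $f(z)-\frac13=-\frac12\big(z-\frac13\big)+\frac{\kappa_j-1}2$, valid on $J_j$, we obtain
$$z_i=\frac13-\sum_{k\in R_i}\Big(-\frac12\Big)^k,\qquad R_i=\{k\ge1:T^{-k}(x_i)\in I_2\cup I_4\}.$$
In the coordinate $y$, the interiors of $I_2$ and $I_4$ are $C$ and $B\cap T(C)$, and the points $T^{-k}(y_i)$, $k\ge1$, avoid their endpoints by Lemma \ref{aperiodic}. Thus $k\in R_i$ exactly when the $k$-th letter from the right in a long past of $y_i$ is a $C$, or is a $B$ preceded by a $C$. Three applications of \eqref{pasts} to $(D,B,C)$ give pasts whose last $34$ letters are
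\begin{align*}
y_1:&\quad CBD\;BCABD\;B\;CBD\;BCABD\;CBD\;B\;CBDBD\;CBD\;BCABD,\\
y_2:&\quad CBD\;B\;CBDBD\;CBD\;BCABD\;B\;CBD\;BCABD\;CBD\;B\;CBDB,\\
y_3:&\quad CBD\;BCABD\;B\;CBD\;BCABD\;CBD\;B\;CBD\;BCABD\;CBD\;BC.
\end{align*}
The terms with $k>34$ contribute at most $2^{-34}$, and we get the values below, with an error smaller than $10^{-10}$ in $z_i$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|}\hline
i&R_i\cap[1,34]&z_i&d_i\\\hline
1&4,7,8,12,13,16,17,21,24,25,30,33,34&0.2746103298&0.2138412\ldots\\
2&3,4,7,8,12,15,16,21,24,25,29,30,33,34&0.3995111495&4.0369346\ldots\\
3&1,4,5,9,12,13,16,17,21,24,25,30,33,34&0.8039072048&1.4288256\ldots\\\hline
\end{array}$$

\begin{thebibliography}{99}

\bibitem{ABP} A. do Amaral Antunes, Y. Bugeaud and B. Pires, \textit{Switched server systems whose parameters are normal numbers in base $4$}, arXiv:2106.12457.

\bibitem{AR} P. Arnoux and G. Rauzy, \textit{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France \textbf{119} (1991), 199--215.

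\bibitem{AY} P. Arnoux and J.-C. Yoccoz, \textit{Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 75--78.

\bibitem{CSR} C. Chase, J. Serrano and P. J. Ramadge, \textit{Periodicity and chaos from switched flow systems: contrasting examples of discretely controlled continuous systems}, IEEE Trans. Automat. Control \textbf{38} (1993), 70--83.

\bibitem{FP} F. Fernandes and B. Pires, \textit{A switched server system semiconjugate to a minimal interval exchange}, European J. Appl. Math. \textbf{31} (2020), 682--708. We refer to the preprint version, arXiv:1903.00806.

\bibitem{GLMPZ} C. Gutierrez, S. Lloyd, V. Medvedev, B. Pires and E. Zhuzhoma, \textit{Transitive circle exchange transformations with flips}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 251--263.

\bibitem{HJ} R. Hric and T. J\"ager, \textit{A construction of almost automorphic minimal sets}, arXiv:1302.3024.

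\bibitem{HPR} P. Hubert and O. Paris-Romaskevich, \textit{Triangle tiling billiards and the exceptional family of their escaping trajectories: circumcenters and Rauzy gasket}, arXiv:1804.00181.

\bibitem{LS} A. Linero Bas and G. Soler L\'opez, \textit{On the non existence of minimal non-uniquely ergodic $4$-IETs with flips}, arXiv:2611.33477.

\bibitem{MMPV} I. M. MacPhee, M. V. Menshikov, S. Popov and S. Volkov, \textit{Periodicity in the transient regime of exhaustive polling systems}, arXiv:math/0702252.

\bibitem{N} A. Nogueira, \textit{Almost all interval exchange transformations with flips are nonergodic}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 515--525.

\bibitem{NPR} A. Nogueira, B. Pires and R. A. Rosales, \textit{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1876--1893.

\bibitem{PR} O. Paris-Romaskevich, \textit{Trees and flowers on a billiard table}, arXiv:1907.01178.

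\bibitem{P} B. Pires, \textit{Symbolic dynamics of piecewise contractions}, arXiv:1803.01226.

\bibitem{Q} M. Queff\'elec, \textit{Substitution Dynamical Systems---Spectral Analysis}, Lecture Notes in Math. 1294, Springer, 1987.

\bibitem{S} E. Seneta, \textit{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\bibitem{Z} S. Zakeri, \textit{Rotation Sets and Complex Dynamics}, Lecture Notes in Math. 2214, Springer, 2018.

\end{thebibliography}

\end{document}
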